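\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Ann{\operatorname{Ann}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Ass{\operatorname{Ass}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\depth{\operatorname{depth}}
\newcommand\rank{\operatorname{rank}}
\newcommand\pd{\operatorname{pd}}
\newcommand\hgt{\operatorname{ht}}
\newcommand{\ER}{\operatorname{Ext}_R}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tk}{\otimes_K}
\newcommand{\tr}{\otimes_R}

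\begin{document}

\title[Cohen-Macaulay intersections]{Cohen-Macaulay intersections and Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore, Nagel and Peterson showed that two equidimensional projective
subschemes are arithmetically Cohen-Macaulay if their intersection is very
proper, of positive dimension and arithmetically Cohen-Macaulay. We give a
short proof of this theorem and of its version for modules, by counting
generators of the join over a Noether normalization. The proof shows that a
very proper intersection can be replaced by a proper one at whose generic
points both schemes are Cohen-Macaulay. We also obtain a short proof of the
Bezout theorem for very proper intersections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}

This note is concerned with passing the Cohen-Macaulay property from an
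intersection to the schemes or modules being intersected. We work over an
arbitrary field $K$. A subscheme of $\PP^n$ is called equidimensional if its
homogeneous ideal is unmixed, so embedded components are excluded.

The model is a result of Huneke and Ulrich (\cite{HU}, Proposition 2.1): an
equidimensional subscheme of dimension at least two is arithmetically
Cohen-Macaulay as soon as one of its proper hyperplane sections is.
Migliore, Nagel and Peterson \cite{MNP} asked what happens if the hyperplane
is replaced by a second subscheme. They observed that the statement fails
already for a linear space of codimension two.

\begin{example}[\cite{MNP}, Example 1.2] \label{example}
Define $X, Y \subset \PP^5$ by $I_X = (x_0,x_1) \cap (x_2,x_3)$ and
$I_Y = (x_1+x_2, x_0+x_3)$. The intersection is proper, and its coordinate
ring $K[x_0,x_1,x_4,x_5]/(x_0,x_1)^2$ is Cohen-Macaulay. The coordinate ring
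of $X$ is not.
\end{example}

To exclude such cases they introduced very proper intersections (see
Definition~\ref{very-proper}). Their main result reads as follows.

\begin{theorem}[\cite{MNP}, Theorem 1.3] \label{main}
Suppose that the intersection of two equidimensional subschemes
$X, Y \subset \PP^n$ is very proper, has positive dimension and is
arithmetically Cohen-Macaulay. Then both $X$ and $Y$ are arithmetically
Cohen-Macaulay.
\end{theorem}

The only earlier proof known to us is the original one. It reaches
$X \cap Y$ from the join of $X$ and $Y$ by $n+1$ hyperplane sections and
applies the argument of Huneke and Ulrich to each. Most of the work goes into
choosing the hyperplanes so that all intermediate sections are
equidimensional. This uses K\"unneth formulas for local cohomology, a
cohomological test for unmixedness, estimates for cohomological annihilators
and an inductive general position argument.

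We avoid the intermediate sections, and with them all of these tools. The
equations of the diagonal can be taken as some of the variables of a Noether
normalization $A$ of the join. Then the join is a torsion-free $A$-module $L$,
of rank $e$ say, and the coordinate ring of $X \cap Y$ is free over the
polynomial ring in the remaining variables. Very properness serves only to
show that this free module has rank $e$ too. Its basis lifts to $e$ elements
of $L$. Since $\dim X \cap Y \geq 1$, they generate $L$ outside a set of
codimension at least two, and this forces them to be a basis of $L$.

In this way we prove the full module version of Theorem~\ref{main}
(\cite{MNP}, Theorem~5.4), in the graded and in the local case, under a weaker
hypothesis. No result of \cite{MNP} or \cite{HU} is used.

Reduction to the diagonal, in the form needed here, is due to Serre
\cite{Serre}, and the idea of applying it to this problem is taken from
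\cite{MNP}. We also use the acyclicity lemma of Peskine and Szpiro \cite{PS},
which is a familiar means of proving that Tor modules vanish. Our freeness
criterion, Lemma~\ref{free}, is an elementary relative of the result of Huneke
and Ulrich and of the flatness criteria studied by Koll\'ar \cite{Kollar} and
by Lee and Nakayama \cite{LN}. (The latter paper also gives a counterexample to
the general formulation in \cite{Kollar}, Theorem 12.) We do not rely on these
criteria.

Section~\ref{sec-free} contains the freeness criterion, and
Section~\ref{sec-join} collects the basic properties of joins. In
Section~\ref{sec-bezout} we show that the higher Tor modules of a very proper
intersection have finite length. This also gives the Bezout theorem of
\cite{MNP}. The main theorem is proved in Section~\ref{sec-lifting}.

In what follows, $R$ is a standard graded polynomial ring over $K$ or a
regular local ring containing a field. Its dimension is $r$ and its
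(irrelevant) maximal ideal is $\fm$. Modules are finitely generated. In the
graded case they are graded, and generators and parameters are chosen
homogeneous. The degree of a module is its multiplicity with respect to the
(irrelevant) maximal ideal. As in \cite{MNP}, a module $E$ is \emph{unmixed}
if its associated primes all have the same height, and $E^{sm}$ is the
quotient of $E$ by its largest submodule of finite length. We fix non-zero
$R$-modules $M$ and $N$ and put
$$
T = M \tr N, \qquad d = \dim M + \dim N - r.
$$
The modules $M$ and $N$ \emph{intersect properly} if $\dim T = d$.

\section{A freeness criterion} \label{sec-free}

We first recall Noether normalization. Let $S$ be a polynomial ring or a power
series ring over $K$, and let $u_1,\ldots,u_s$ be a system of parameters of an
$S$-module $E \neq 0$. Put $A = K[u_1,\ldots,u_s]$ or
$A = K[[u_1,\ldots,u_s]]$, respectively. Then $A$ is a polynomial or power
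series ring in $s$ variables, and $E$ is finite over $A$. For $S$-modules that
are finite over $A$, dimension, depth and the operation $(\;)^{sm}$ are the
same over both rings. We use three standard consequences.
\begin{itemize}
\item[(N1)] $E$ is unmixed if and only if it is torsion-free over $A$.
Indeed, for $v \in E$ we have $\dim Sv = s$ exactly when $\Ann_A v = 0$.
\item[(N2)] $E$ is Cohen-Macaulay if and only if it is free over $A$, by the
Auslander-Buchsbaum formula.
\item[(N3)] $\rank_A E \geq \deg E$, because $\rank_A E$ is the multiplicity
of $E$ with respect to $(u_1,\ldots,u_s)$ (\cite{Matsumura}, Theorem 14.8).
\end{itemize}

The following lemma replaces the induction on hyperplane sections.

\begin{lemma} \label{free}
Let $A$ be a positively graded polynomial ring or a power series ring over
$K$. Let $I$ be the ideal generated by $r$ of the variables, where
$r \leq \dim A - 2$. Let $L$ be a torsion-free $A$-module of rank $e$. If
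$(L/IL)^{sm}$ is generated by $e$ elements, then $L$ is free.
\end{lemma}

\begin{proof}
Lift the $e$ generators to $L$, let $F \subset L$ be the submodule generated
by the lifts, and put $Q = L/F$. Then $Q/IQ$ has finite length, so
$\dim Q \leq r \leq \dim A - 2$. Thus $F_\fp = L_\fp$ for every prime $\fp$ of
height at most one. Taking $\fp = 0$ we see that $F$ has rank $e$. Having $e$
generators, it is free. Since $L$ is torsion-free and $A$ is normal, we get
inside $L_{(0)}$
$$
L \subset \bigcap_{\hgt \fp = 1} L_\fp = \bigcap_{\hgt \fp = 1} F_\fp = F.
$$
Hence $L = F$.
\end{proof}

\section{Joins} \label{sec-join}

In this section $R$ is $K[x_1,\ldots,x_r]$ or $K[[x_1,\ldots,x_r]]$. In the
second case $\tk$ stands for the completed tensor product. It is exact in each
variable and commutes with passing to associated graded modules
(\cite{Serre}, V.B.2). The \emph{join} of $M$ and $N$ is the module
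$L = M \tk N$ over $S = R \tk R$. The elements
$\delta_i = x_i \otimes 1 - 1 \otimes x_i$ form a regular sequence $\delta$ in
$S$, and $S/(\delta) = R$. We write $H_i(\delta;L)$ for Koszul homology.

The facts below are well known. We include the arguments for completeness.

\begin{lemma} \label{join}
The join has the following properties.
\begin{itemize}
\item[(a)] $\dim L = \dim M + \dim N$ and $\deg L = \deg M \cdot \deg N$.
\item[(b)] $\depth L = \depth M + \depth N$.
\item[(c)] $H_i(\delta;L) \cong \Tor_i^R(M,N)$ for all $i$. In particular,
$L/(\delta)L \cong T$.
\item[(d)] If $M$ and $N$ are unmixed, then so is $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Hilbert series (of the associated graded modules in the local case) multiply
under $\tk$. This gives (a).

Let $F_\bullet$ and $G_\bullet$ be minimal free resolutions of $M$ and $N$.
By exactness of $\tk$, the complex $F_\bullet \tk G_\bullet$ is a minimal
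$S$-free resolution of $L$. So projective dimensions add, and (b) follows from
the Auslander-Buchsbaum formula. Modulo $\delta$ this complex becomes
$F_\bullet \tr G_\bullet$. Hence
$H_i(\delta;L) \cong \Tor_i^S(L,R) \cong \Tor_i^R(M,N)$, which is (c).

For (d), choose Noether normalizations $B$ for $M$ and $C$ for $N$. Then
$B \tk C$ is one for $L$. By (N1), $M$ embeds in a finite free $B$-module and
$N$ in a finite free $C$-module. So $L$ embeds in a free $(B \tk C)$-module,
and (N1) shows that it is unmixed.
\end{proof}

\section{Tor modules and Bezout's theorem} \label{sec-bezout}

Now $R$ is again as in the introduction.

\begin{definition}[\cite{MNP}, Definition 4.1] \label{very-proper}
The modules $M$ and $N$ \emph{intersect very properly} if $d \geq 0$ and
\begin{multline*}
\dim \bigl(\ER^i(M,R) \tr \ER^j(N,R)\bigr) \\
= \max\{0, \, \dim \ER^i(M,R) + \dim \ER^j(N,R) - r\}
\end{multline*}
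whenever both Ext modules are non-zero. For subschemes $X, Y \subset \PP^n$
the condition is imposed on $R/I_X$ and $R/I_Y$.
\end{definition}

If $M$ is unmixed, then $\ER^{r - \dim M}(M,R)$ is non-zero at every minimal
prime of $M$, so it has the same support as $M$. Taking $i = r - \dim M$ and
$j = r - \dim N$, we see that a very proper intersection of unmixed modules is
proper.

We need the following case of the acyclicity lemma (\cite{PS}, Lemme I.1.8).

\begin{lemma}[Peskine, Szpiro] \label{acyclic}
Let $0 \to C_s \to \cdots \to C_0 \to 0$ be a complex of finite free modules
over a Noetherian local ring of depth at least $s$. If $H_i(C_\bullet)$ has
finite length for all $i > 0$, then $H_i(C_\bullet) = 0$ for all $i > 0$.
\end{lemma}

We always apply it to the tensor product of the minimal free resolutions of
$M_\fp$ and $N_\fp$, for a prime $\fp \in \Supp T$. This complex has length
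$\pd M_\fp + \pd N_\fp$, and its homology modules are the $\Tor_i^R(M,N)_\fp$.

\begin{proposition} \label{tor}
If $M$ and $N$ intersect very properly, then $\Tor_i^R(M,N)$ has finite length
for all $i > 0$.
\end{proposition}

\begin{proof}
Let $\fp \subsetneq \fm$ be a prime in $\Supp T$, and put $a = \pd M_\fp$ and
$b = \pd N_\fp$. Then $\fp$ lies in the supports of $\ER^a(M,R)$ and
$\ER^b(N,R)$. As $\dim R/\fp = r - \hgt \fp$ is positive,
Definition~\ref{very-proper} gives
\begin{equation} \label{estimate}
r - \hgt \fp \; \leq \; \dim \ER^a(M,R) + \dim \ER^b(N,R) - r
\; \leq \; r - a - b.
\end{equation}
The second inequality holds because $\ER^i(-,R)$ vanishes at primes of height
less than $i$, and so has dimension at most $r - i$. Thus
$a + b \leq \hgt \fp$.

If the claim were false, we could take for $\fp$ a minimal prime of
$\bigoplus_{i>0} \Tor_i^R(M,N)$. The localization of this module at $\fp$
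would be non-zero and of finite length, contrary to Lemma~\ref{acyclic}.
\end{proof}

This is all that the main theorem requires. The same estimate also yields the
Bezout theorem of \cite{MNP}, so we record the argument.

\begin{theorem}[\cite{MNP}, Theorem 4.4] \label{bezout}
If $M$ and $N$ are unmixed and intersect very properly, then $T^{sm}$ is
unmixed. In the graded case we also have $\deg T = \deg M \cdot \deg N$,
provided that $d > 0$ or $\depth M + \depth N \geq r$.
\end{theorem}

\begin{proof}
Let $\fp \neq \fm$ be an associated prime of $T$, and let $a, b$ be as above.
By Proposition~\ref{tor}, the tensor product of the minimal resolutions of
$M_\fp$ and $N_\fp$ is a minimal resolution of $T_\fp$. So
$a + b = \pd T_\fp = \hgt \fp$, and \eqref{estimate} forces
$\dim \ER^a(M,R) = r - a$. Choose a prime $\fq$ of height $a$ in the support of
this module. Then $\pd M_\fq = \hgt \fq$, so $\fq \in \Ass M$ and therefore
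$a = r - \dim M$. Likewise $b = r - \dim N$. Hence $\dim R/\fp = d$, which
proves the first claim.

In the graded case, tensoring a graded free resolution of $M$ with $N$ gives
the identity of Hilbert series
$$
\sum_{i \geq 0} (-1)^i H_{\Tor_i^R(M,N)}(t) = (1-t)^r H_M(t) H_N(t).
$$
Multiply by $(1-t)^d$ and set $t = 1$. The right side becomes
$\deg M \cdot \deg N$, and the term with $i = 0$ becomes $\deg T$. If $d > 0$,
the other terms become zero by Proposition~\ref{tor}. If
$\depth M + \depth N \geq r$, then $\pd M + \pd N \leq r$, and the other terms
are zero by Proposition~\ref{tor} and Lemma~\ref{acyclic}.
\end{proof}

\section{From the intersection to its factors} \label{sec-lifting}

We can now prove the main result. It is stated for proper intersections, and
the extra condition in (i) concerns only the minimal primes of $T$.

\begin{theorem} \label{lifting}
Let $M$ and $N$ be unmixed and intersect properly. Then $M$ and $N$ are
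Cohen-Macaulay in each of the following cases:
\begin{itemize}
\item[(i)] $d \geq 2$, the module $T^{sm}$ is Cohen-Macaulay, and
$\dim \Tor_1^R(M,N) < d$.
\item[(ii)] $d = 0$ and $\deg T = \deg M \cdot \deg N$.
\end{itemize}
\end{theorem}

\begin{proof}
In the local case we first complete, so that $R$ is a power series ring over a
field $K$. This preserves dimension, depth and degree, and commutes with $\Tor$
and $(\;)^{sm}$. It also preserves unmixedness: if $\fq \in \Ass \widehat{M}$,
then $\fp = \fq \cap R$ lies in $\Ass M$ by flatness, and
$\hgt \fq = \pd \widehat{M}_\fq = \pd M_\fp = \hgt \fp$.

By Lemma~\ref{join}, the join $L$ is unmixed of dimension $r + d$, and it is
enough to show that $L$ is Cohen-Macaulay. Let $z_1,\ldots,z_d \in S$ lift a
system of parameters of $T = L/(\delta)L$. Then
$\delta_1,\ldots,\delta_r,z_1,\ldots,z_d$ is a system of parameters of $L$.
Let $A$ be the corresponding Noether normalization, and put $I = (\delta)A$
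and $e = \rank_A L$. By (N1), $L$ is torsion-free over $A$. By (N2), we have to
show that it is free.

Assume (i). The Koszul complex on $\delta$ resolves $A/I$ over $A$, so
$$
\Tor_1^A(L,A/I) \cong H_1(\delta;L) \cong \Tor_1^R(M,N).
$$
This module has dimension less than $d = \dim A/I$, so it vanishes at the
prime $I$. Hence $L_I$ is free over the local ring $A_I$, necessarily of rank
$e$. It follows that $T = L/IL$ has rank $e$ over $A/I$, and so does $T^{sm}$.
But $T^{sm}$ is free over $A/I$ by (N2). Thus it is generated by $e$ elements,
and $L$ is free by Lemma~\ref{free}.

Assume (ii). Now $I$ is the (irrelevant) maximal ideal of $A$. By
Lemma~\ref{join}(a) and (N3),
$$
\dim_K L/IL = \deg T = \deg M \cdot \deg N = \deg L \leq e.
$$
By Nakayama's lemma, $L$ is generated by $e$ elements. Since its rank is $e$,
it is free.
\end{proof}

The theorem of Migliore, Nagel and Peterson for modules is a special case.

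\begin{corollary}[\cite{MNP}, Theorem 5.4] \label{modules}
Let $M$ and $N$ be unmixed and intersect very properly. If $T^{sm}$ is
Cohen-Macaulay of dimension at least two, or if $\dim T = 0$ and
$\deg T = \deg M \cdot \deg N$, then $M$ and $N$ are Cohen-Macaulay.
\end{corollary}

\begin{proof}
The intersection is proper, as noted after Definition~\ref{very-proper}, and
$\Tor_1^R(M,N)$ has finite length by Proposition~\ref{tor}. So
Theorem~\ref{lifting} applies.
\end{proof}

For subschemes we obtain the following statement. The implication from (b) to
(a) is Theorem~\ref{main}.

\begin{corollary} \label{schemes}
Suppose that the intersection of two equidimensional subschemes
$X, Y \subset \PP^n$ is proper, has positive dimension and is arithmetically
Cohen-Macaulay. Then the following are equivalent:
\begin{itemize}
\item[(a)] $X$ and $Y$ are arithmetically Cohen-Macaulay.
\item[(b)] $X$ and $Y$ intersect very properly.
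\item[(c)] $X$ and $Y$ are Cohen-Macaulay at the generic points of $X \cap Y$.
\end{itemize}
If they hold, then the Cohen-Macaulay types of $X$ and $Y$ multiply to that of
$X \cap Y$.
\end{corollary}

\begin{proof}
Put $M = R/I_X$ and $N = R/I_Y$, where $R = K[x_0,\ldots,x_n]$. Then $T^{sm}$
is the homogeneous coordinate ring of $X \cap Y$, so it is Cohen-Macaulay of
dimension $d \geq 2$. Thus (b) implies (a) by Corollary~\ref{modules}.

Assume (c), and let $\fp$ be a minimal prime of $T$. Then $M_\fp$ and $N_\fp$
are Cohen-Macaulay, so
$$
\pd M_\fp + \pd N_\fp = (r - \dim M) + (r - \dim N) = r - d = \hgt \fp.
$$
Lemma~\ref{acyclic} gives $\Tor_1^R(M,N)_\fp = 0$. Hence
$\dim \Tor_1^R(M,N) < d$, and (a) follows from Theorem~\ref{lifting}.

Assume (a). Then (c) is clear. For a Cohen-Macaulay module $E$ only one of the
modules $\ER^i(E,R)$ is non-zero, and it has the same support as $E$. So (b)
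holds as well. Moreover $\pd M + \pd N = r - d$. By Proposition~\ref{tor} and
Lemma~\ref{acyclic}, the tensor product of the minimal resolutions of $M$ and
$N$ is a minimal resolution of $T$. Its length is $r - d$, so $T = T^{sm}$, and
the rank of its last term is the product of the types of $M$ and $N$.
\end{proof}

The assertion on types recovers the remaining part of \cite{MNP},
Corollary 5.5.

\begin{remark}
Neither numerical condition in Theorem~\ref{lifting}(i) can be dropped. In
Example~\ref{example}, with $x_4, x_5$ as parameters of $T$, the join has rank
two over $A$, whereas $T$ is free of rank three over $A/I$. Here the condition
on $\Tor_1$ fails. For $d = 1$, take two skew lines in $\PP^3$ and a plane
containing neither of them. Then $\Tor_1$ vanishes and $T^{sm}$ is
Cohen-Macaulay, but the union of the lines is not arithmetically
Cohen-Macaulay.
\end{remark}

\end{document}
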